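# Optimal Double Auctions with Random Arrivals: Myerson and Satterthwaite Meet Naor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyers and sellers with private values arrive at random, wait at a cost, and trade a good that is costly to store. We find the optimal double auction for every weighting of welfare and profit. It ranks all traders in a single list, lets each wait while his virtual value lies in a band attached to his rank, and is strategyproof. The same form is optimal under arbitrary exogenous arrivals over a finite horizon. Under Poisson arrivals, the smallest subsidy that supports efficient trade equals the cost of waiting and storage. We also find the best budget-balanced mechanism. When arrival rates are of order $N$, frictions destroy a fraction of order $N^{-2/3}$ of the gains from trade, and private information destroys a further fraction of order $N^{-4/3}$.

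## 1. Introduction

The theory of trade under two-sided private information begins with Myerson and Satterthwaite (1983), whose traders are all present at once. On an exchange or a resale platform, traders come one at a time. Holding them thickens the market, but it imposes the waiting costs studied by Naor (1969). The designer must decide when each trader leaves, as well as who trades.

Che and Choi (2026) solve a one-sided version of this problem. Their goods arrive without owners, their arrivals are Poisson, and their policies never hold buyers and goods together. They propose the double auction and more general service processes as open directions. We solve the double auction with a continuum of values and no restriction on policies, and we extend the solution to general arrivals. The platform pools the units that sellers bring. Each trader in the market costs $c$ per unit of time, and each unit costs $d$.

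The optimal policy disregards who is a buyer and who is a seller. If the market holds $m$ units, the trader with the $j$-th highest virtual value has **rank** $k=j-m$. Each rank has a **band** $(a_k,b_k]$. A trader above his band leaves with a unit, a trader below it leaves without one, and a trader inside it waits. The bands do not depend on the other traders' values. Cutoff prices implement this rule in dominant strategies.

Although the state is an entire order book, the value function turns out to be an integral, over price levels, of a concave function of the excess demand at each level. Random arrivals clearly preserve this form. The main step is to show that optimal clearing preserves it too.

The solution answers the classical questions about two-sided trade in a dynamic market.

- **Can efficient trade finance itself?** It cannot. In the efficient auction, the prices paid by buyers exactly cover the prices paid to sellers, so the platform is left with the whole bill for waiting and storage. No efficient mechanism needs a smaller subsidy.
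- **What is second best?** It is a band auction with a suitable weight on profit. Budget balance can rule out all gains from trade even when the first best has positive gains, and we say exactly when.
- **How fast do the losses vanish?** The relative loss from frictions is of order $N^{-2/3}$. The further loss from private information is of order $N^{-4/3}$. Both orders are tight.

Section 2 presents the model. Section 3 solves a relaxed program, and Section 4 implements its solution. Section 5 treats general arrivals, Section 6 budget balance, and Section 7 large markets. Earlier work is discussed in Section 8, and Section 9 closes. Proofs are in the appendices.

## 2. Setup

**Primitives.** Time is continuous, and the market starts empty. Buyers and sellers arrive by independent Poisson processes with rates $\lambda$ and $\mu$. Trader $i$ arrives at time $t_i$ with $e_i$ units, where $e_i=0$ for a buyer and $e_i=1$ for a seller. He privately knows his value $v_i$ for one unit. Values are independent, with distribution $F$ for buyers and $G$ for sellers. The densities $f,g$ are continuous and positive on $[0,1]$, and
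$$J(v)=v-\frac{1-F(v)}{f(v)},\qquad H(v)=v+\frac{G(v)}{g(v)}$$
are strictly increasing.

A participating seller deposits her unit on arrival. At any time the platform may **serve** a trader, who leaves with a unit, **dismiss** a trader, who leaves without one, or **discard** a unit. Thus a served buyer has bought, and a dismissed seller has sold. Departures are final. Let $q_i=1$ if $i$ is served and $q_i=0$ otherwise. If he stays for time $\omega_i$ and pays $\tau_i$, his gain is
$$v_i(q_i-e_i)-c\,\omega_i-\tau_i ,\qquad c>0.$$
The platform incurs a flow cost $d>0$ for each of the $m_t$ units in the market.

**Mechanisms.** Each trader knows his arrival time and reports a value when he arrives. He observes neither the market nor earlier reports. A *policy* is any nonanticipating rule for the three actions, possibly randomized and history dependent. A *mechanism* adds payments. Let $\Phi$ be the set of Bayesian incentive compatible and interim individually rational mechanisms. We require that, for each $T$, the total waiting time and total absolute payments of those arriving by $T$ have finite means.

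**Long-run objective.** Welfare and profit up to time $T$ are
$$W_T=\mathbb E\Big[\sum_{t_i\le T}\big(v_i(q_i-e_i)-c\omega_i\big)-d\int_0^Tm_t\,dt\Big],\qquad 
\Pi_T=\mathbb E\Big[\sum_{t_i\le T}\tau_i-d\int_0^Tm_t\,dt\Big].$$
For a weight $w\in[0,1]$, the **platform's problem** is
$$\sup_{\Phi}\ \limsup_{T\to\infty}\ \frac{wW_T+(1-w)\Pi_T}{T}.\tag{$\mathcal P_0$}$$

**Remark 1.** Two features of the environment are essential to the solution. All traders have the same known waiting cost. Deposits are also fungible, so a seller may remain in the market after her unit has gone to someone else. She then leaves with either a later unit or money. The model therefore describes a market for goods rather than for personal services.

## 3. Ranks and the Relaxed Program

### 3.1 Scores

Put $J_w(v)=wv+(1-w)J(v)$ and $H_w(v)=wv+(1-w)H(v)$. A trader's **score** $z_i\in[0,1]$ is $\max\{J_w(v_i),0\}$ for a buyer and $\min\{H_w(v_i),1\}$ for a seller.

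Apply the envelope theorem and individual rationality at each arrival time. A buyer's expected gain is at least $\mathbb E[q_i(1-F(v_i))/f(v_i)]$, and a seller's is at least $\mathbb E[(1-q_i)G(v_i)/g(v_i)]$. Traders' gains sum to $W_T-\Pi_T$, and truncating virtual values to $[0,1]$ can only raise virtual surplus. Hence every mechanism in $\Phi$ satisfies
$$wW_T+(1-w)\Pi_T\ \le\ Z_T:=\mathbb E\Big[\sum_{t_i\le T}\big(z_i(q_i-e_i)-c\omega_i\big)-d\int_0^Tm_t\,dt\Big].\tag{1}$$
Equality holds if buyers with score $0$ and sellers with score $1$ never trade and gain nothing. The **relaxed program** is to maximize $\limsup Z_T/T$ over all policies, with scores observed.

For $p\in[0,1)$, the flows of demand and supply are
$$\beta(p)=\lambda\Pr(z_i>p\mid e_i=0),\qquad \sigma(p)=\mu\Pr(z_i\le p\mid e_i=1).$$

### 3.2 Ranks and schedules

A **state** $s$ consists of the scores of the $n$ traders present and the number $m$ of units. Its **excess demand** at $p$ is
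$$D_s(p)=\#\{\text{traders with score}>p\}-m .$$
Order the traders by decreasing score, breaking ties in favor of later arrivals. Give them the ranks $1-m,\dots,n-m$, and write $z_{(k)}$ for the score at rank $k$. Label the units $1-m,\dots,0$. The traders with rank at most $0$ are those who would receive units if the market closed now.

A **schedule** is a family $x=(x_k)_{k\in\mathbb Z}$ of functions $x_k:[0,1]\to[0,1]$ such that $x_k(p)$ is nondecreasing in $p$ and nonincreasing in $k$. We identify schedules that agree almost everywhere. At the optimum, $x_k(p)$ will be the probability that a trader with score $p$ and rank $k$ is eventually served. Define
$$V_x(s)=\sum_{k=1-m}^{n-m}\int_0^{z_{(k)}}x_k(p)\,dp+\sum_{k=1-m}^{0}\int_0^1\big(1-x_k(p)\big)dp .\tag{2}$$
The first sum values the traders, and the second values the units.

Let $\Psi_x(p,0)=0$ and $\Psi_x(p,k)-\Psi_x(p,k-1)=x_k(p)$. The traders with scores above $p$ occupy ranks $1-m,\dots,D_s(p)$, so
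$$V_x(s)=m+\int_0^1\Psi_x\big(p,D_s(p)\big)\,dp .\tag{3}$$
For the schedule $x^0_k=\mathbf 1\{k\le0\}$, the value $V_{x^0}(s)$ is the sum of the $\min\{m,n\}$ highest scores.

### 3.3 Averaging and trimming

A batch of arrivals is itself a state $\xi$. Write $s\oplus\xi$ for the merged state.

**Lemma 1 (Averaging).** *Let $x$ be a random schedule and $\xi$ a random state of finite expected size, with any joint distribution. Then $y_k(p)=\mathbb E\,x_{k+D_\xi(p)}(p)$ is a schedule, and for every $s$,*
$$\mathbb E\,V_x(s\oplus\xi)=V_y(s)+\mathbb E\,V_x(\xi).$$

Given a schedule $y$ and costs $c,d>0$, define
$$a_k^\circ=\max\Big\{z\in[0,1]:\int_0^zy_k\le c\Big\},\qquad b_k^\circ=\min\Big\{z\in[0,1]:\int_z^1(1-y_k)\le c+d\Big\},$$
$$\pi_k=\Big(\int_0^1(1-y_k)-d\Big)^+,\qquad 
(a_k,b_k)=\begin{cases}(a_k^\circ,\,1)&k\ge1,\\ \big(\min\{a_k^\circ,\pi_k\},\,\max\{b_k^\circ,\pi_k\}\big)&k\le0.\end{cases}\tag{4}$$
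The **trimming** of $y$ is the family
$$x_k(p)=\begin{cases}0&p\le a_k,\\ y_k(p)&a_k<p\le b_k,\\ 1&p>b_k.\end{cases}$$
The associated **band rule** dismisses the trader at rank $k$ if $z_{(k)}\le a_k$, serves him unit $k$ if $z_{(k)}>b_k$, and otherwise lets him wait. It then discards each remaining unit $k$ with $\pi_k=0$. We call the resulting state *cleared*.

**Lemma 2 (Trimming).** *The trimming $x$ of $y$ is a schedule, and $a_k,b_k$ are nondecreasing in $k$. Moreover:*

*(a) If a sequence of actions leads from $s$ to $s'$ and serves traders with total score $u$, then $V_x(s)\ge u+V_x(s')$. The band rule gives equality.*

*(b) For every $s$, $V_x(s)\ge V_y(s)-cn-dm$. Equality holds at cleared states.*

Thus the band rule is optimal against the continuation value $V_y-cn-dm$, and the resulting value is $V_x$.

### 3.4 Solution of the relaxed program

Let $\Lambda=\lambda+\mu$. Averaging a schedule $x$ over one arrival gives
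$$y_k=x_k+\frac{\beta}{\Lambda}(x_{k+1}-x_k)+\frac{\sigma}{\Lambda}(x_{k-1}-x_k).\tag{5}$$
Let $\mathcal Tx$ be the trimming of this $y$ with costs $c/\Lambda$ and $d/\Lambda$.

**Theorem 1.** *The map $\mathcal T$ has a unique fixed point $x^*$, and $V_{\mathcal T^jx^0}\to V_{x^*}$ uniformly at a geometric rate. Put*
$$\Gamma(w)=\int_0^1\big[\beta(p)\,x_1^*(p)+\sigma(p)\,(1-x_0^*(p))\big]\,dp .$$
*There is a constant $K$ such that every policy has $Z_T\le\Gamma(w)T+K$ for all $T$. The policy that applies the band rule of the fixed point after each arrival keeps $n$ and $m$ bounded and has $Z_T\ge\Gamma(w)T-K$.*

## 4. Optimal Policy

The **band auction** with weight $w$ has three parts.

- **Clearing.** Reports are converted to scores, and the band rule of Theorem 1 is applied after each arrival.
- **Prices.** Trader $i$'s **cutoff** $\theta_i$ is the infimum of the reports with which he would be served, given the realized arrivals and the other reports. It is $1$ if there is no such report. A buyer who buys pays $\theta_i$, and a seller who sells receives $\theta_i$.
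- **Waiting.** Each trader receives $c$ per unit of time in the market.

So $\tau_i=\theta_i(q_i-e_i)-c\omega_i$. A trader who walks out early receives nothing further and forfeits any deposit, while his report stays in the book. Cutoff prices, reimbursement, and the treatment of walkouts are adapted from Che and Choi (2026). As in their auction, a cutoff may become known only after the trade. The delay has finite mean by Lemma 3 in Appendix B. Off the equilibrium path a trader might never be released, in which case we evaluate his payoff by the same formulas with $q_i=0$.

**Theorem 2.** *In the band auction, reporting truthfully and staying until released is a dominant strategy, and it yields a nonnegative gain ex post. The auction solves $(\mathcal P_0)$, whose value is $\Gamma(w)$.*

The fixed point has a direct interpretation.

**Proposition 1.** *For almost every $p$, a trader with score $p$ and rank $k$ is eventually served with probability $x_k^*(p)$. If the ranks at which score $p$ waits are those with $\ell<k<r$, then at these ranks*
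$$x_k^*(p)=\frac{1+\rho+\dots+\rho^{\,r-k-1}}{1+\rho+\dots+\rho^{\,r-\ell-1}},\qquad\rho=\frac{\beta(p)}{\sigma(p)}.$$
*Whenever $a_k<b_k$,*
$$\int_0^{a_k}\sigma\,x^*_{k-1}\,dp=c,\qquad\text{and, if }k\le0,\qquad\int_{b_k}^1\beta\,(1-x^*_{k+1})\,dp=c+d .\tag{6}$$

At the lower edge of a band, the prospect of a cheaper seller just covers the cost of keeping a trader. At the upper edge, the prospect of a better buyer just covers the cost of keeping both a trader and a unit. With free, perishable goods, the first equation becomes the threshold equation of Che and Choi.

**Example.** Let $w=\lambda=\mu=1$, let values be uniform, and let $1/3\le c<1/2\le d$. The fixed point agrees with $x^0$ except that $x_1^*(p)=p$ for $p>\sqrt{2c}$. The market holds at most one trader and no units. When a seller finds someone waiting, the one with the higher value leaves with the unit, and the other stays if his value exceeds $\sqrt{2c}$. Welfare is $\int_{\sqrt{2c}}^1p(1-p)\,dp$.

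## 5. General Arrivals

Lemmas 1 and 2 do not use Poisson arrivals. Consider periods $t=1,\dots,T$, which may be arbitrarily short, and an arbitrary exogenous public history $(\mathcal H_t)$. The history $\mathcal H_t$ determines:

- which buyers, sellers, and ownerless units arrive in period $t$;
- a value distribution for each arriving trader, regular as in Section 2;
- bounded costs $c_t,d_t>0$ of carrying a trader or a unit into the next period.

Conditional on $\mathcal H_T$, values are independent with these distributions. The expected number of arrivals is finite, and everyone must leave by the end of period $T$. Each trader knows his own distribution and may know any part of the public history when he arrives. Among equal scores, later arrivals are ranked first, and within a period sellers precede buyers, in a fixed order.

This model permits batches, seasonality, renewal arrivals, correlated supply and demand, and learning about unknown arrival rates.

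Set $x^T=x^0$, which is the trimming of any schedule with $c=d=1$. For $t<T$, let $\xi_{t+1}$ be the next batch, and let $x^t$ be the trimming, with costs $c_t,d_t$, of
$$y_k^t(p)=\mathbb E\Big[x^{t+1}_{k+D_{\xi_{t+1}}(p)}(p)\ \Big|\ \mathcal H_t\Big].\tag{7}$$

**Theorem 2′.** *For every such environment and every $w\in[0,1]$, the band auction with these bands is strategyproof and ex post individually rational. It maximizes $wW_T+(1-w)\Pi_T$ among all Bayesian incentive compatible, interim individually rational mechanisms. Its bands depend only on the rank and the public history.*

## 6. Budget Balance

Return to Poisson arrivals. Let $W(w)$ and $\Pi(w)$ be the long-run flows of welfare and profit in the band auction with weight $w$. Let $C(w)$ be the long-run average of $cn+dm$.

When $w=1$ we have $Z_T=W_T$. So $W(1)=\Gamma(1)$ is the first best, even for a planner who observes values. Call a mechanism *efficient* if $W_T/T\to W(1)$, and *budget balanced* if $\liminf\Pi_T/T\ge0$.

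**Theorem 3.** *Suppose $W(1)>0$.*

*(a) The efficient band auction has $\Pi(1)=-C(1)<0$. Every efficient mechanism in $\Phi$ has $\limsup\Pi_T/T\le-C(1)$.*

*(b) There is a weight $w^*<1$ with $\Pi(w^*)=0$ such that every budget-balanced mechanism in $\Phi$ has $\limsup W_T/T\le W(w^*)$.*

Part (a) is a dynamic Myerson–Satterthwaite theorem with an exact deficit. Efficiency requires that each trader's expected gain be at least his marginal contribution. The Bellman equation says that these contributions accrue at rate $\Gamma(1)+cn+dm$, while net surplus accrues at the long-run rate $\Gamma(1)$. The platform must supply the difference.

**Proposition 2.** *First-best welfare is positive if and only if*
$$\mu\int_0^1G(p)\,dp>c\qquad\text{or}\qquad\lambda\int_0^1(1-F(p))\,dp>d .$$
*Some budget-balanced mechanism in $\Phi$ has positive long-run welfare if and only if*
$$\mu\max_p\,(1-p)G(p)>c\qquad\text{or}\qquad\lambda\max_p\,p(1-F(p))>d .$$

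With uniform values and $\lambda=\mu=1$, private information therefore eliminates all gains from an otherwise useful market exactly when $1/4\le\min\{c,d\}<1/2$.

## 7. Large Market Properties

Multiply both arrival rates by $N$, keeping $c$ and $d$ fixed. A frictionless market would generate gains from trade at rate $N\bar W$, where
$$\bar W=\int_0^1\min\{\lambda(1-F(p)),\,\mu G(p)\}\,dp .$$

**Theorem 4.** *Suppose $f$ and $g$ are continuously differentiable. As $N\to\infty$,*
$$N\bar W-W(1)=\Theta(N^{1/3}),\qquad C(1)=\Theta(N^{1/3}),$$
$$1-w^*=\Theta(N^{-2/3}),\qquad W(1)-W(w^*)=\Theta(N^{-1/3}).$$

The two welfare losses are thus fractions of order $N^{-2/3}$ and $N^{-4/3}$ of the gains from trade. Intuitively, a deficit of order $N^{1/3}$ must be recovered from order $N$ trades. This takes a spread of order $N^{-2/3}$, and the deadweight loss is quadratic in the spread.

## 8. Related Literature

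The closest paper is Che and Choi (2026). Rank-dependent thresholds, the gambler's ruin calculation, and dynamic cutoff prices appear there for one-sided markets. They use a linear program over stationary distributions. We instead find a class of value functions preserved by the Bellman operator. This is what allows privately informed sellers, unrestricted policies, and nonstationary arrivals.

Our virtual values and our treatment of budget balance follow Myerson (1981) and Myerson and Satterthwaite (1983). Gresik and Satterthwaite (1989) and Rustichini, Satterthwaite and Williams (1994) study convergence to efficiency in static markets. Sorting bids and asks in one list is standard in that literature.

Among dynamic two-sided models, the nearest is Loertscher, Muir and Taylor (2022), in which one buyer and one seller arrive each period and payoffs are discounted. For symmetric binary types, they show that optimal clearing can be implemented with a balanced budget whenever it stores a trader. Theorem 3 reaches the opposite conclusion in our continuous-type model. Garrett (2023) proves that a deficit is necessary in repeated bilateral trade with uncertain arrival. Bredin, Parkes and Duong (2007) construct truthful online double auctions, and Cohen (2026) gives approximation guarantees for posted prices in stationary two-sided markets. We know of no earlier exact solution of a double auction with continuous values and traders who can wait.

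Separability in order statistics goes back to Derman, Lieberman and Ross (1972). Related threshold results include Righter (2011) with arriving resources, Feng and Hartman (2013) with postponed decisions, and Board and Skrzypacz (2016) with patient buyers and a fixed stock. The two tail conditions in (4) resemble the reservation value of Weitzman (1979) and the backup value of Doval (2018).

Paying agents their marginal contributions is the principle behind Parkes and Singh (2003) and Bergemann and Välimäki (2010). Our deficit formula is akin to the subsidy for scale economies in waiting identified by Mohring (1972). The $N^{1/3}$ cost of frictions is familiar from dynamic pricing in queues (Kim and Randhawa, 2018; Varma, Bumpensanti, Maguluri and Wang, 2023). Theorem 4 shows that auctions cannot improve this order, and it determines the additional cost of private information.

## 9. Conclusion

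An optimal dynamic double auction needs one ranked list and two thresholds per rank. The solution also identifies the minimal subsidy for efficient trade, the second best, and the rates at which both approach the frictionless benchmark.

The argument relies on a common waiting cost and fungible units. It does not cover privately known waiting costs, differentiated goods, or markets in which a buyer and a seller must leave together. In the last case the state must record each trader's side, and excess demand no longer suffices.

## Appendix A. Proofs of Lemmas 1 and 2

### A.1 Averaging

Since $D_\xi$ is nonincreasing in $p$, the family $y$ has both monotonicity properties of a schedule. For each $p$, the function
$$k\mapsto\mathbb E\big[\Psi_x(p,k+D_\xi(p))-\Psi_x(p,D_\xi(p))\big]$$
vanishes at $0$ and has increments $y_k(p)$. It therefore equals $\Psi_y(p,k)$. Both $m$ and $D$ are additive under $\oplus$, so (3) gives the claim. ∎

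### A.2 Trimming

**Monotonicity.** Because $y_k$ is nonincreasing in $k$, the numbers $a_k^\circ,b_k^\circ,\pi_k$ are nondecreasing. Also $a_0\le a_0^\circ\le a_1$ and $b_0\le1=b_1$. Hence $a_k$ and $b_k$ are nondecreasing. As $k$ increases, $x_k(p)$ equals first $1$, then $y_k(p)$, then $0$. As $p$ increases, the order is reversed. So $x$ is a schedule.

**A single rank.** Let $Y_k(z)=\int_0^zy_k$. We claim that
$$\int_0^zx_k=\begin{cases}\max\{0,\ Y_k(z)-c\}&k\ge1,\\ \max\{0,\ Y_k(z)-c,\ z-\pi_k\}&k\le0,\end{cases}\tag{8}$$
and that the successive terms attain the maximum on $[0,a_k]$, $(a_k,b_k]$, and $(b_k,1]$. It suffices to prove the second assertion, since the maximum is then Lipschitz, vanishes at $0$, and has derivative $x_k$ almost everywhere.

For $k\ge1$, the assertion is the definition of $a_k^\circ$. Let $k\le0$. If $\pi_k=0$, then $a_k=b_k=0$ and the maximum is $z$. If $\pi_k>0$, then
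$$(z-\pi_k)-(Y_k(z)-c)=c+d-\int_z^1(1-y_k).$$
This difference is continuous and nondecreasing, and it is nonnegative exactly when $z\ge b_k^\circ$. There are two cases.

- If $Y_k(\pi_k)\le c$, then $b_k^\circ\le\pi_k\le a_k^\circ$. So $a_k=b_k=\pi_k$, and the maximum is $(z-\pi_k)^+$.
- If $Y_k(\pi_k)>c$, then $a_k=a_k^\circ<\pi_k<b_k^\circ=b_k$. The second term overtakes the first at $a_k$, and the third overtakes the second at $b_k$.

This proves the claim. It also shows that
$$a_k<b_k\ \Longrightarrow\ Y_k(a_k)=c,\quad a_k\ge c,\quad\text{and, if }k\le0,\ \int_{b_k}^1(1-y_k)=c+d .\tag{9}$$
For $k\le0$, (4) gives $b_k\le(1-d)^+<1$. Setting $z=1$ in (8) therefore yields
$$\int_0^1x_k=\Big(\int_0^1y_k-c\Big)^+\quad(k\ge1),\qquad\int_0^1(1-x_k)=\pi_k\quad(k\le0).\tag{10}$$

**The inequalities.** For (a), use (3) and $0\le x\le1$, one action at a time.

- Dismissing score $z$ lowers $D$ by one on $[0,z)$, so $V_x$ does not rise.
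- Serving score $z$ lowers $m$ by one and raises $D$ by one on $[z,1]$. So $V_x$ changes by at most $-1+(1-z)=-z$.
- Discarding lowers $m$ by one and raises $D$ by one everywhere, so $V_x$ does not rise.

For (b), formula (2) gives
$$V_y(s)-cn-dm=\sum_{k=1-m}^{n-m}\big(Y_k(z_{(k)})-c\big)+\sum_{k=1-m}^0\Big(\int_0^1(1-y_k)-d\Big).$$
By (8) and (10), each term is at most the corresponding term of $V_x(s)$.

**The equalities.** Scores fall with rank while thresholds rise. So the served traders form an initial segment of the list, all with rank at most $0$, and the dismissed traders form a final segment.

Suppose unit $k$ is discarded. Then $a_j=b_j=0$ for all $j\le k$, so nobody waits at those ranks. Rank $k$ is vacant or its occupant is dismissed, so nobody waits at a later rank either. Thus discards occur only when nobody waits, and they remove the lowest remaining labels. Every surviving trader and unit therefore keeps its index.

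In (2), a dismissed trader and a discarded unit each contribute $0$. A served trader and his unit together contribute $(z_{(k)}-\pi_k)+\pi_k=z_{(k)}$. This gives equality in (a). A surviving trader contributes $Y_k(z_{(k)})-c$, and a surviving unit contributes $\pi_k=\int_0^1(1-y_k)-d$. This gives equality in (b). ∎

## Appendix B. Proof of Theorem 1

Write $\hat c=c/\Lambda$, $\hat d=d/\Lambda$, and $B=\lceil1/\min\{\hat c,\hat d\}\rceil$.

### B.1 An invariant set

Let $\mathcal X$ be the set of schedules satisfying
$$\int_0^1x_k\le(1-k\hat c)^+\quad(k\ge0),\qquad\int_0^1(1-x_k)\le\big(1-(1-k)\hat d\big)^+\quad(k\le1).$$
The first bound is trivial at $k=0$, and the second is trivial at $k=1$. In (5) we have $x_{k+1}\le y_k\le x_{k-1}$. By (10), the first bound for $x_{k-1}$ implies it for $(\mathcal Tx)_k$, and the second bound for $x_{k+1}$ implies it for $(\mathcal Tx)_k$. Hence $\mathcal T$ maps $\mathcal X$ into itself. By induction on the rank, every fixed point lies in $\mathcal X$.

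The set $\mathcal X$ contains $x^0$, and its elements agree with $x^0$ for $|k|\ge B$. By Helly's theorem, $\mathcal X$ is compact in $L^1$. By (3),
$$|V_x-V_{x'}|\le\sum_k\|x_k-x_k'\|_1\le2B\qquad(x,x'\in\mathcal X).\tag{11}$$

Call a band rule *admissible* if it arises in computing $\mathcal Tx$ for some $x\in\mathcal X$. Such a rule has $a_k=1$ for $k\ge B$ and $\pi_k=0$ for $k\le1-B$. Its cleared states therefore satisfy $m<B$ and $n-m<B$.

### B.2 Emptying the market

Call a score *high* if it exceeds $(1-\hat d)^+$, and *low* if it is at most $\hat c$. A high trader with rank at most $0$ is served. By (9), a low trader never waits.

**Lemma 3.** *Start from a state cleared by an admissible rule, and apply an admissible rule after each arrival, not necessarily the same one. Any run of $2B$ high buyers followed by $B$ low sellers empties the market at some point. Moreover, the market is empty after the next $3B$ arrivals with probability at least some $\varepsilon>0$ that does not depend on the state, the rules, or $w$.*

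*Proof.* While $m\ge1$, the arrival of a high buyer causes the top trader to be served. So $m=0$ after $B$ high buyers. After $B$ more, every remaining trader is high. Otherwise those $B$ buyers would all remain ahead of him, contradicting $n<B$.

Now suppose $m=0$, $n\ge1$, and all waiting traders are high. When a low seller arrives, the top trader has rank $0$ and is served. The seller has rank $n\ge1$ and is dismissed. So fewer than $B$ low sellers empty the market, and low buyers then keep it empty.

Since $J\le J_w\le v$ and $H_w\le H$, high buyers, low sellers, and low buyers each arrive with probability at least some $\varepsilon_0>0$ independent of $w$. Take $\varepsilon=\varepsilon_0^{3B}$. ∎

### B.3 The fixed point

We use the standard span-contraction argument. Let
$$\delta(x,x')=\sup(V_x-V_{x'})-\inf(V_x-V_{x'}).$$
The function $V_x$ vanishes at the empty state $\varnothing$, and its derivative in $z_{(k)}$ is $x_k$. So $\delta$ is a metric on $\mathcal X$, and it dominates $\sup|V_x-V_{x'}|$. By (11), $\mathcal X$ is compact in this metric.

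Consider a problem with $j=3B+1$ steps and terminal payoff $V_x$. Each step consists of a clearing, a cost $\hat cn+\hat dm$, and an arrival. By Lemmas 1 and 2, its value is $V_{\mathcal T^jx}$ plus a constant, and admissible rules attain it.

Let $h=V_x-V_{x'}$, and use the rules that are optimal for $x$ in the problem for $x'$. By Lemma 3, the last cleared state is empty with probability at least $\varepsilon$. From every initial state, the difference between the two optimal values is therefore at most
$$\varepsilon\,\mathbb Eh(\xi)+(1-\varepsilon)\sup h,$$
where $\xi$ is a single arrival. Symmetrically, it is at least $\varepsilon\,\mathbb Eh(\xi)+(1-\varepsilon)\inf h$. Thus
$$\delta(\mathcal T^jx,\mathcal T^jx')\le(1-\varepsilon)\,\delta(x,x').$$
Banach's theorem gives a unique fixed point of $\mathcal T^j$, hence of $\mathcal T$, and geometric convergence.

### B.4 Verification

Write $V=V_{x^*}$. By (3), a buyer with score $z$ raises $V(s)$ by $\int_0^zx^*_{D_s(p)+1}(p)\,dp$. A seller with score $z$ raises it by $z+\int_z^1(1-x^*_{D_s(p)}(p))\,dp$. Net of sellers' scores, arrivals therefore raise $V$ at the expected rate
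$$A(s)=\int_0^1\Big[\beta(p)\,x^*_{D_s(p)+1}(p)+\sigma(p)\big(1-x^*_{D_s(p)}(p)\big)\Big]dp .$$
We have $A(\varnothing)=\Gamma(w)$. Lemma 1 gives $A(s)-A(\varnothing)=\Lambda\big(V_y(s)-V(s)\big)$, where $y$ is the average (5) of $x^*$. So Lemma 2(b) yields
$$A(s)\le\Gamma(w)+cn+dm,\qquad\text{with equality at cleared states.}\tag{12}$$

Fix any policy, and let $s_t$ be its state. Let $M_T$ be the total score served by time $T$, less the scores of the sellers who have arrived, less $\int_0^T(cn_t+dm_t)\,dt$. By Lemma 2(a), actions never raise $M_t+V(s_t)$. Between actions it has expected drift $A(s_t)-cn_t-dm_t$, with bounded jumps at Poisson times. Hence
$$\mathbb E\big[M_T+V(s_T)\big]\le\Gamma(w)T,\tag{13}$$
with equality under the band policy.

It remains to account for the traders still present at $T$. Order those who are later served by their time of service. The first $m_T$ have total score at most $V_{x^0}(s_T)\le V(s_T)+2B$. Number $m_T+j$ must wait at least the time $\eta_j$ until the $j$-th subsequent seller arrives, so he contributes at most $1-c\eta_j$. Since
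$$\mathbb E\sum_j(1-c\eta_j)^+=\frac{\mu}{2c},$$
we obtain $Z_T\le\Gamma(w)T+2B+\mu/(2c)$.

Under the band policy, the state is bounded. By Lemma 3, so is the expected time until the market next empties. Thus $Z_T$ differs from the left side of (13) by a bounded amount. ∎

## Appendix C. Proofs for Sections 4 and 5

### C.1 Proof of Theorem 2

**Monotonicity.** Fix the arrivals and the other reports. Compare a *lower* run, in which $i$ has score $z$, with an *upper* run, in which he has score $z'>z$. Suppose that before some clearing the two runs contain the same traders, including $i$, and the same number of units. Let $i$ have rank $k$ in the lower run and $k'\le k$ in the upper run.

If he is dismissed in the lower run or served in the upper run, then $q_i(z)\le q_i(z')$. Otherwise
$$a_k<z<z'\le b_{k'} .$$
Every score in $[z,z']$ then waits at every rank from $k'$ to $k$. In both runs, these ranks are occupied by $i$ and the traders he overtakes, whose scores lie in $[z,z']$. All other traders have the same rank in both runs. No unit is discarded, because someone waits. So the two runs again contain the same traders and number of units.

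By induction, $q_i$ is nondecreasing in $i$'s score, and hence in his report.

**Incentives.** A trader with value $v$ who reports $v'$ and stays gains $(v-\theta_i)(q_i(v')-e_i)$. The cutoff does not depend on $v'$. By monotonicity, a truthful report yields $q_i=1$ if $v>\theta_i$ and $q_i=0$ if $v<\theta_i$. It therefore maximizes this gain and makes it nonnegative. Walking out yields at most $0$.

**Optimality.** A buyer with score $0$ is dismissed at once. A seller with score $1$ is ranked first and has rank at most $0$, so she is served at once. Neither trades or gains anything. Thus (1) holds with equality, and Theorem 1 completes the proof. ∎

### C.2 Proof of Theorem 2′

Inequality (1) holds as before, with each trader's own distribution and with the costs $c_t,d_t$. The sum of sellers' scores does not depend on the policy and may be ignored.

We claim that the optimal continuation value of the relaxed program, just before clearing in period $t$, is $V_{x^t}(s)+\kappa_t$. Here $\kappa_t$ is integrable and depends only on $\mathcal H_t$. At $t=T$ this holds with $\kappa_T=0$.

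Suppose it holds at $t+1$. Given $\mathcal H_t$, past values and the policy's randomization carry no information about the future public history or future values. Apply Lemma 1 conditionally on $\mathcal H_t$. Leaving the state $s'$ at the end of period $t$ is worth
$$V_{y^t}(s')-c_tn'-d_tm'+\kappa_t,\qquad\kappa_t=\mathbb E\big[V_{x^{t+1}}(\xi_{t+1})+\kappa_{t+1}\mid\mathcal H_t\big].$$
By Lemma 2, the band rule is optimal and the claim holds at $t$.

The bands do not depend on reports, so the monotonicity and incentive arguments of C.1 apply unchanged. Buyers with score $0$ are dismissed at once. Newly arrived sellers with score $1$ head the list and each bring a unit, so they are served at once. Hence (1) holds with equality. ∎

### C.3 Proof of Proposition 1

Clearing preserves a waiting trader's rank. Apart from ties, which have probability zero, the rank of a trader with score $p\in(0,1)$ rises by one at rate $\beta(p)$ and falls by one at rate $\sigma(p)$. He waits on a finite interval of ranks.

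For almost every $p$, the fixed point equals $1$ at ranks where he is served and $0$ at ranks where he is dismissed. At ranks where he waits, (5) gives
$$\beta(x^*_{k+1}-x^*_k)+\sigma(x^*_{k-1}-x^*_k)=0 .$$
These are the gambler's ruin equations. Their unique solution is the probability of being served, and it is given by the stated formula.

For $p<a_k$ we have $x_k^*=x_{k+1}^*=0$, so $\Lambda y_k=\sigma x^*_{k-1}$. For $p>b_k$ we have $x_k^*=x^*_{k-1}=1$, so $\Lambda(1-y_k)=\beta(1-x^*_{k+1})$. Now (6) follows from (9) with costs $\hat c,\hat d$. ∎

## Appendix D. Proofs for Section 6

Under the band auction, the process regenerates whenever a clearing leaves the market empty. By Lemma 3, the number of arrivals in a cycle has a geometric tail, uniformly in $w$. All long-run rates below therefore exist by the renewal–reward theorem. By Theorem 2,
$$\Gamma(w)=wW(w)+(1-w)\Pi(w).$$

### D.1 A profit identity

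Let $R(w)$ be the long-run rate of the sum of $(1-F(\theta_i))/f(\theta_i)$ over buyers who buy and $G(\theta_i)/g(\theta_i)$ over sellers who sell.

**Lemma 4.** $\Pi(w)=(1-w)R(w)-C(w)$.

*Proof.* Regard $q_i$ as a function of $i$'s score. Let $\zeta_i$ be the infimum of the scores with which he is served, or $1$ if there is none. By monotonicity,
$$(z_i-\zeta_i)(q_i-e_i)=\begin{cases}\int_0^{z_i}q_i(p)\,dp&\text{for a buyer},\\[2pt] \int_{z_i}^1(1-q_i(p))\,dp&\text{for a seller}.\end{cases}$$
On arriving at state $s$ with score $p$, a buyer has rank $D_s(p)+1$ and a seller has rank $D_s(p)$. By Proposition 1, the displayed quantities accrue at expected rate $A(s)$. By (12), their long-run rate is $\Gamma(w)+C(w)$.

By Theorem 1, the long-run rate of $\sum_iz_i(q_i-e_i)$ is also $\Gamma(w)+C(w)$. Hence $\sum_i\zeta_i(q_i-e_i)$ has long-run rate zero.

Buyers with score $0$ and sellers with score $1$ never trade. So $\zeta_i=J_w(\theta_i)$ for a buyer who buys, and $\zeta_i=H_w(\theta_i)$ for a seller who sells. It follows that $\sum_i\theta_i(q_i-e_i)$ has rate $(1-w)R(w)$. Reimbursement and storage cost $C(w)$. ∎

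### D.2 Continuity

**Lemma 5.** *$W(w)$ and $\Pi(w)$ are continuous on $[0,1]$.*

*Proof.* The functions $\int_0^zy_k$ and $\int_z^1(1-y_k)$ are strictly monotone in $z$ wherever they are positive. So the thresholds (4) are continuous in $y\in L^1$. Since $\beta$ and $\sigma$ vary continuously with $w$, the map $\mathcal T$ is jointly continuous in $(x,w)$. The fixed point is unique and lies in the compact set $\mathcal X$, which does not depend on $w$. Hence the fixed point and its thresholds are continuous in $w$.

No unit is ever discarded as long as sellers' values are positive. Indeed, a cleared state contains only units with $\pi_k>0$. A new unit takes the lowest label $k$. If $\pi_k=0$, then $b_k=0$, and the top trader, whose score is positive, takes it.

Fix $w$. Almost surely the first cycle is finite and has two properties. No virtual value $J_w(v_i)$ or $H_w(v_i)$ equals $0$ or $1$. The scores in $(0,1)$ differ from one another and from every threshold. Traders whose virtual values lie outside $[0,1]$ leave as they came, without changing the state. Thus the decisions in this cycle are the same for all weights sufficiently near $w$.

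Both $W(w)$ and $W(w)-\Pi(w)$ equal $\Lambda$ times an expected cycle sum, divided by the expected number of arrivals in a cycle. For $W$, the summand is $v_i(q_i-e_i)-\hat cn-\hat dm$, with $(n,m)$ taken after the clearing that follows $i$'s arrival. For $W-\Pi$, the envelope formula gives the summand $q_i(1-F(v_i))/f(v_i)$ for a buyer and $(1-q_i)G(v_i)/g(v_i)$ for a seller. These summands are bounded, and the uniform geometric tail gives uniform integrability. Continuity follows. ∎

### D.3 Proof of Theorem 3

By (1) and Theorem 1, every mechanism in $\Phi$ satisfies, for every $w$,
$$wW_T+(1-w)\Pi_T\le\big(wW(w)+(1-w)\Pi(w)\big)T+K .\tag{14}$$

(a) Lemma 4 gives $\Pi(1)=-C(1)$. If $C(1)=0$, the market is almost surely empty after every clearing, so no buyer is served. This contradicts $W(1)>0$.

Take an efficient mechanism and $w<1$. Since $W(w)\le W(1)$, (14) gives $\limsup\Pi_T/T\le\Pi(w)$. Let $w\uparrow1$ and use Lemma 5.

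(b) We have $\Pi(0)=\Gamma(0)\ge0>\Pi(1)$. Let $w^*$ be the largest zero of $\Pi$. For $w>w^*$ we have $\Pi(w)<0$. So (14) gives $\limsup W_T/T\le W(w)$ for every budget-balanced mechanism. Let $w\downarrow w^*$. ∎

### D.4 Proof of Proposition 2

Both $\beta$ and $\sigma$ are positive on $(0,1)$. So $\Gamma(w)=0$ exactly when $x_1^*=0$ and $x_0^*=1$, that is, when $x^*=x^0$. By (5) and (10), $x^0$ is the fixed point exactly when
$$\int_0^1\sigma\le c\qquad\text{and}\qquad\int_0^1\beta\le d .$$
Taking $w=1$ proves the first claim.

For $w=0$, the two integrals are $\mu\,\mathbb E(1-H(v))^+=\mu\max_p(1-p)G(p)$ and $\lambda\,\mathbb EJ(v)^+=\lambda\max_pp(1-F(p))$. The second condition in the proposition thus says that $\Gamma(0)>0$. In that case $W(0)\ge\Pi(0)>0$.

If $\Gamma(0)=0$, nobody trades at $w=0$, so $W(0)=0$. Also $\Pi(w)\le\Gamma(0)=0$ for every $w$. By (14), budget-balanced welfare is then at most $W(w)$ for every $w>0$. Let $w\downarrow0$. ∎

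## Appendix E. Proof of Theorem 4

All estimates below are for large $N$, with constants uniform in $w\in[1/2,1]$. On this range, $J_w'$ and $H_w'$ are bounded above and are at least $1/2$. Hence $-\beta'$ and $\sigma'$ are $\Theta(N)$ on $(0,1)$, and $\beta(1-)=\sigma(0)=0$. The two curves cross at a point $p^*$ bounded away from $0$ and $1$, and
$$|\beta(p)-\sigma(p)|=\Theta(N|p-p^*|).\tag{15}$$
Let $\bar\Gamma=\int_0^1\min\{\beta,\sigma\}\,dp=\Theta(N)$. At $w=1$ it equals $N\bar W$.

### E.1 An upper bound on the loss from frictions

Consider a policy under which nobody waits and the stock $\ell$ lies in $\{0,\dots,L\}$. Put $h_\ell=\min\{\ell+1,L+1-\ell\}$, and define $p_\ell$ for $1\le\ell\le L$ by
$$\frac{\sigma(p_\ell)}{\beta(p_\ell)}=\frac{h_\ell^2}{h_{\ell-1}^2}.$$
At stock $\ell-1$, buy from sellers with scores at most $p_\ell$. At stock $\ell$, sell to buyers with scores above $p_\ell$. By detailed balance, the stationary probability of $\ell$ is proportional to $h_\ell^2$. By (15), $|p_\ell-p^*|=O(1/h_\ell)$.

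Purchases and sales occur at the same long-run rate, so we may measure all scores relative to $p^*$. Trading with every buyer above $p^*$ and every seller below it would then yield $\bar\Gamma$. At an interior stock $\ell$, the shortfall is
$$O\big(N(p_\ell-p^*)^2+N(p_{\ell+1}-p^*)^2\big)=O(N/h_\ell^2).$$
The same bound holds at $\ell=0$ and $\ell=L$, where $h_\ell=1$. Since $\sum_\ell h_\ell^2=\Theta(L^3)$, the average shortfall is $O(N/L^2)$. Storage costs at most $dL$. Taking $L=\lceil N^{1/3}\rceil$ and using Theorem 1 gives
$$\bar\Gamma-\Gamma(w)=O(N^{1/3}).\tag{16}$$

### E.2 A lower bound

Consider the band policy and fix $p\in(0,1)$. Let $r^-(p)$ be the long-run rate at which traders with scores above $p$ are dismissed. Let $r^+(p)$ be the rate at which units are discarded or given to traders with scores at most $p$. These are exactly the actions that lower and raise $D(p)$, each by one.

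The state is bounded, so $\beta-\sigma=r^--r^+$. The long-run rate of $\sum_i\mathbf 1\{z_i>p\}(q_i-e_i)$ is therefore
$$\beta-r^-=\min\{\beta,\sigma\}-\min\{r^-,r^+\}.$$
Integrating over $p$ gives
$$\bar\Gamma-\Gamma(w)=C(w)+\int_0^1\min\{r^-,r^+\}\,dp .\tag{17}$$

Put $Q=1+C(w)/\min\{c,d\}$. Since $|D(p)|\le n+m$, Markov's inequality shows that $|D(p)|\le2Q$ at least half of the time. The function $\varphi(k)=\sqrt{k^2+Q^2}$ is convex and $1$-Lipschitz. Its second difference is at least $1/(32Q)$ when $|k|\le2Q$.

When $D(p)=k$, arrivals change $\varphi(D(p))$ at an expected rate of at least
$$\sigma\big[\varphi(k+1)-2\varphi(k)+\varphi(k-1)\big]-|\beta-\sigma| .$$
In the long run, actions must offset this drift. Hence $r^-+r^+\ge\sigma/(64Q)-|\beta-\sigma|$, and so
$$\min\{r^-,r^+\}\ge\frac{\sigma}{128Q}-|\beta-\sigma| .$$
By (15), the right side is $\Omega(N/Q)$ on an interval of length $\Omega(1/Q)$ around $p^*$. The integral in (17) is thus $\Omega(N/Q^2)$.

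Comparing with (16) gives $C(w)=O(N^{1/3})$ and $Q=\Omega(N^{1/3})$. Therefore
$$C(w)=\Theta(N^{1/3}),\qquad\bar\Gamma-\Gamma(w)=\Theta(N^{1/3}).\tag{18}$$
At $w=1$, these are the first two claims.

### E.3 The loss from private information

Clearly $R(w)=O(N)$. Buyers are served at a rate of at least $\Gamma(w)=\Theta(N)$. For a small constant $\eta>0$, buyers with values below $1-\eta$ are therefore served at rate $\Omega(N)$. Their cutoffs are also below $1-\eta$, so $R(w)=\Theta(N)$. Lemma 4 and (18) now give
$$\Pi(w)=(1-w)\,\Theta(N)-\Theta(N^{1/3}).\tag{19}$$
In particular $\Pi(1/2)>0$, so $w^*>1/2$. Then $\Pi(w^*)=0$ yields $1-w^*=\Theta(N^{-2/3})$.

Apply (14) with weight $w^*$ to the efficient band auction. This gives
$$W(1)-W(w^*)\le\frac{1-w^*}{w^*}\,C(1)=O(N^{-1/3}).$$

For the reverse bound, take $w=1-\eta'N^{-2/3}$, with the constant $\eta'>0$ so small that (19) gives $-\Pi(w)=\Omega(N^{1/3})$. Apply (14) with this weight to the band auction with weight $w^*$. Since $\Pi(w^*)=0$ and $W(w)\le W(1)$,
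$$W(1)-W(w^*)\ge-\frac{1-w}{w}\,\Pi(w)=\Omega(N^{-1/3}).\qquad∎$$
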